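\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{prob}[prop]{Problem}

\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ssqt}{\sigma'\mathbb Q}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathcal K}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\cU}[2]{\mathrm{cUnif}_{#1}(#2,\mathbf C)}
\newcommand{\smf}{{}^\smallfrown}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\dom}{dom}

\title{Ladder system uniformization on trees via coherent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 03E65}
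\keywords{ladder system, uniformization, coherent sequence, Aronszajn tree, Suslin tree, diamond}

\begin{document}

\begin{abstract}
D.~T.~Soukup proved from $\diamondsuit^+$ that every ladder system $\C$ admits a special Aronszajn tree $T\subseteq\ssqt$ such that all monochromatic $\oo$-colourings of $\C$ have $T$-uniformizations. We give a short proof in which the tree is written down directly. In ZFC, finite modifications of coherent sequences handle any family of colourings with countably many initial segments of each countable length. The only use of $\diamondsuit^+$ is to reduce all monochromatic colourings to one such family. We also recover Soukup's master colouring of $\ssqt$ and his theorem on uniformizations with Suslin domains.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\Lim$ for the set of nonzero countable limit ordinals. A \emph{ladder system} $\C=(C_\alpha)_{\alpha\in\Lim}$ selects an unbounded set $C_\alpha\subseteq\alpha$ of order type $\oo$ for each $\alpha\in\Lim$. An \emph{$n$-colouring} of $\C$, where $n\le\oo$, is a sequence $f$ of functions $f_\alpha:C_\alpha\to n$. It is \emph{monochromatic} if all the $f_\alpha$ are constant. The classical uniformization problem asks for one function on $\omg$ that agrees with each $f_\alpha$ up to finitely many errors. J.~T.~Moore replaced $\omg$ by a tree in this problem. Below, a \emph{subtree} of a tree of height $\omg$ is a nonempty downward closed subset which is \emph{pruned}: each of its nodes has extensions in the subset at all higher levels.

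\begin{dfn}[\cite{moore}]
Let $T$ be a tree of height $\omg$. A \emph{$T$-uniformization} of a colouring $f$ is a function $\varphi:S\to\oo$, where $S$ is a subtree of $T$, such that whenever $\alpha\in\Lim$ and $s\in S_\alpha$,
\[\varphi(s\uhr\xi)=f_\alpha(\xi)\quad\text{for all but finitely many }\xi\in C_\alpha.\]
\end{dfn}

Following \cite{soukup}, $\cU{n}{T}$ means that every monochromatic $n$-colouring of $\C$ has a $T$-uniformization. Three results set the scene.

\begin{enumerate}[(I)]
\item If $2^{\aleph_0}<2^{\aleph_1}$, then $\cU{2}{\omg}$ fails for every $\C$ (Devlin and Shelah \cite{ds}).
\item CH is consistent with every colouring having a $T$-uniformization for every Aronszajn tree $T$ (Moore \cite{moore}).
\item\label{it:main} Under $\diamondsuit^+$, for every $\C$ there is a special Aronszajn tree $T\subseteq\ssqt$ satisfying $\cU{\oo}{T}$ (Soukup \cite[Theorem 6.1]{soukup}).
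\end{enumerate}

Our purpose is to simplify the proof of (\ref{it:main}). Soukup's proof, the only one we know of, builds $T$ by recursion together with \emph{sealing functions}. These prescribe how to continue every \emph{rich} partial map that is definable from the diamond sequence, and they come from generic filters on countable posets. A second recursion then builds a uniformization along a club, keeping its initial segments definable. The proof below needs no rich maps, sealing functions, generic filters or elementary submodels. Its only recursive construction is the definition of a coherent sequence.

\subsubsection*{Thin families}
Call a family $\K$ of colourings of $\C$ \emph{thin} if $\{f\uhr\alpha:f\in\K\}$ is countable for each $\alpha<\omg$. In Section~\ref{sec:zfc} we show in ZFC that one special Aronszajn tree takes care of all members of a thin family. The case of a single colouring is Soukup's master colouring theorem \cite[Theorem 5.1]{soukup}.

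\subsubsection*{The role of the diamond}
In Section~\ref{sec:diamond} we keep each monochromatic colouring only on the club where $\diamondsuit^+$ guesses it, and put a blank colour elsewhere. The resulting family is thin, and the blanks can be filled in afterwards by a function of the height alone. This completes the proof of (\ref{it:main}). In Section~\ref{sec:suslin}, which is not needed for (\ref{it:main}), the same reduction yields \cite[Theorem 6.2]{soukup} on Suslin domains.

\medskip

The tools are classical. The recursion in Lemma~\ref{lm:coh} is that of Todorcevic's minimal walks \cite{walks}, and forming trees from finite modifications of a coherent sequence is standard. The count in Lemma~\ref{lm:thin} is the one behind the usual construction of a Kurepa family from $\diamondsuit^+$ \cite[Chapter II, \S7]{kunen}. Filling in the blanks adapts to trees the known fact that uniformization on clubs suffices for uniformization on $\omg$; see \cite[Section 3]{aoki} for a statement and reference. Section~\ref{sec:suslin} is based on Jensen's construction of a Suslin tree. Coherent trees were also used by Cummings, Eisworth and Moore \cite{cem} to replace a $\diamondsuit^+$ construction in the related problem of minimal Aronszajn lines. Our contribution is to factor (\ref{it:main}) through thin families. No result of \cite{soukup} is used in our proofs.

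\subsection*{Notations and terminology}
Colourings are $\oo$-colourings unless stated otherwise, and $f\uhr\alpha$ is $(f_\beta)_{\beta\in\Lim\cap\alpha}$. A monochromatic colouring is identified with the function $c:\Lim\to\oo$ listing its constant values. ``Almost all'' and $=^*$ allow finitely many exceptions.

For a tree $T$, we write $T_\alpha$ for its $\alpha$th level, $T_{<\alpha}$ for the union of the earlier levels, $\htt(t)$ for the height of $t$, and $t\uhr\xi$ for the predecessor of $t$ of height $\xi$. (For functions, $\uhr$ is ordinary restriction.) An \emph{$\aleph_1$-tree} has height $\omg$ and countable levels. It is \emph{Aronszajn} if all its chains are countable, and \emph{Suslin} if all its antichains are countable too. A tree is \emph{special} if it is a countable union of antichains.

The tree $\ssqt$ consists of the well-ordered subsets of $\Q$ that have a maximum, ordered by end extension. Its $\alpha$th level consists of those of order type $\alpha+1$. We use the classical ZFC fact, going back to Aronszajn and Kurepa, that there is a pruned Aronszajn tree $A$ with a strictly increasing map $q:A\to\Q$; see \cite{trees}.

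A \emph{$\diamondsuit^+$-sequence} is a sequence of countable sets $(W_\delta)_{\delta<\omg}$ with the following property: each $X\subseteq\omg$ has a club $D\subseteq\omg$ such that $X\cap\delta$ and $D\cap\delta$ belong to $W_\delta$ for all $\delta\in D$. The principle $\diamondsuit^+$ says that such a sequence exists.

\section{Uniformization in ZFC}\label{sec:zfc}

The result of this section applies to arbitrary colourings, monochromatic or not.

\begin{thm}\label{thm:zfc}
There is a map $h:\ssqt\to\oo$ with the following property. For every nonempty thin family $\K$ of colourings of a ladder system, there is a special Aronszajn subtree $T\subseteq\ssqt$ such that each $f\in\K$ is uniformized by the restriction of $h$ to some subtree of $T$.
\end{thm}

We first uniformize the countable initial segments of one colouring in a coherent way.

\begin{lemma}\label{lm:coh}
To each colouring $f$ of $\C$ one can assign functions $u^f_\alpha:\alpha\to\oo$, for $\alpha<\omg$, so that
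\begin{enumerate}[(1)]
\item $u^f_\alpha$ depends only on $f\uhr(\alpha+1)$,
\item $u^f_\alpha\uhr C_\alpha=f_\alpha$ for $\alpha\in\Lim$, and
\item $u^f_\alpha\uhr\beta=^*u^f_\beta$ for $\beta<\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the superscript. Let $u_0=\emptyset$ and $u_{\alpha+1}=u_\alpha\cup\{(\alpha,0)\}$. For $\alpha\in\Lim$ and $\xi<\alpha$, let
\[
u_\alpha(\xi)=\begin{cases}
f_\alpha(\xi)&\text{if }\xi\in C_\alpha,\\
u_{\min(C_\alpha\setminus\xi)}(\xi)&\text{otherwise.}
\end{cases}
\]
Then (1) and (2) hold. We check (3) by induction on $\alpha$, the successor case being immediate. Let $\beta<\alpha\in\Lim$. Outside the finite set $C_\alpha\cap\beta$, the function $u_\alpha\uhr\beta$ is pieced together from the finitely many $u_\gamma$ with $\gamma\in C_\alpha$ and $\gamma\le\min(C_\alpha\setminus\beta)$. By induction, each of these agrees with $u_\beta$ at almost all points of their common domain.
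\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Fix a pruned Aronszajn tree $A$ and a strictly increasing $q:A\to\Q$. For $f\in\K$, let $P^f$ be the tree with levels
\[
P^f_\alpha=\{x\in\oo^{\alpha+1}:x=^*u^f_{\alpha+1}\}\times A_\alpha\qquad(\alpha<\omg),
\]
ordered coordinatewise, and let $P=\bigcup_{f\in\K}P^f$. By Lemma~\ref{lm:coh}(3), a node $(x,a)\in P^f_\alpha$ has the predecessor $(x\uhr(\xi+1),a\uhr\xi)\in P^f_\xi$ for each $\xi<\alpha$. It also has an extension in $P^f_\gamma$ for each $\gamma>\alpha$: continue $x$ by the values of $u^f_{\gamma+1}$, and extend $a$ in $A$. So $P^f$ is a subtree of $P$.

The levels of $P$ are countable, by Lemma~\ref{lm:coh}(1) and thinness. The map $(x,a)\mapsto q(a)$ is strictly increasing, so $P$ is a special Aronszajn tree.

Give $(x,a)\in P_\alpha$ the colour $\varphi(x,a)=x(\alpha)$. If $\alpha\in\Lim$ and $(x,a)\in P^f_\alpha$, then the predecessor of $(x,a)$ at height $\xi$ has colour $x(\xi)$, and $x\uhr C_\alpha=^*f_\alpha$ by Lemma~\ref{lm:coh}(2),(3). Thus $\varphi\uhr P^f$ uniformizes $f$.

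It remains to copy $P$ into $\ssqt$. Fix an order embedding $e$ of the countable lexicographic product $\Q\times\oo\times\oo$ into $\Q$. Define $h(z)=n$ if $\max z=e(p,n,j)$ for some $p,j$, and $h(z)=0$ if $\max z$ is outside the range of $e$. This $h$ does not depend on $\C$ or $\K$. Choose $i:P\to\oo$ injective on each level, and for $t=(x,a)\in P$ put
\[
r(t)=e\bigl(q(a),\varphi(t),i(t)\bigr),\qquad \pi(t)=\{r(s):s\le t\}.
\]
Since $r$ is strictly increasing, $\pi(t)$ is a node of $\ssqt$ of height $\htt(t)$, whose predecessors are exactly the $\pi(s)$ with $s<t$. The set $\pi(t)$ determines $\htt(t)$ and $i(t)$, and hence $t$. So $\pi$ is an isomorphism of $P$ onto a subtree $T$ of $\ssqt$, and $h\circ\pi=\varphi$.
\end{proof}

\section{Uniformization from $\diamondsuit^+$}\label{sec:diamond}

We can now turn to the main theorem.

\begin{thm}[{\cite[Theorem 6.1]{soukup}}]\label{thm:main}
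Assume $\diamondsuit^+$. For every ladder system $\C$, some special Aronszajn tree $T\subseteq\ssqt$ satisfies $\cU{\oo}{T}$.
\end{thm}

The next lemma reduces it to Theorem~\ref{thm:zfc}. In the proof, the colour $0$ serves as a blank and the true colours are shifted up by one.

\begin{lemma}\label{lm:thin}
Assume $\diamondsuit^+$ and fix $\C$. To each monochromatic colouring $c$ one can assign a monochromatic colouring $c^*$ so that
\begin{enumerate}[(1)]
\item the family $\K$ of all the $c^*$ is thin, and
\item if $c^*$ has a uniformization with domain $S$, then so does $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(W_\delta)_{\delta<\omg}$ be a $\diamondsuit^+$-sequence. Code $c$ by $X=\{\alpha+c(\alpha):\alpha\in\Lim\}$, so that $X\cap\delta$ determines $c\uhr\delta$ for $\delta\in\Lim$. Choose a club $D$ for $X$ as in $\diamondsuit^+$, let $E$ be the club $D\cap\Lim$, and put
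\[
c^*(\alpha)=\begin{cases}
c(\alpha)+1&\text{if }\alpha\in E,\\
0&\text{if }\alpha\in\Lim\setminus E.
\end{cases}
\]

(1) Fix $\alpha<\omg$. If $E\cap(\alpha+1)$ is empty, then $c^*\uhr(\alpha+1)$ is identically $0$. Otherwise this set has a maximum $\delta$, and $c^*\uhr(\alpha+1)$ is determined by
\[
\delta\le\alpha,\qquad X\cap\delta\in W_\delta,\qquad D\cap\delta\in W_\delta,\qquad c(\delta)\in\oo.
\]
There are only countably many possibilities for these data.

(2) For $\xi<\omg$, let $\xi'$ be the least element of $E$ strictly above $\xi$, and put $v(\xi)=u^c_{\xi'}(\xi)$, using Lemma~\ref{lm:coh}. Suppose $\alpha\in\Lim\setminus E$. As $E$ is closed, $\xi'=\alpha'$ for all sufficiently large $\xi<\alpha$. Therefore
\begin{equation}\label{eq:v}
v(\xi)=u^c_{\alpha'}(\xi)=u^c_\alpha(\xi)=c(\alpha)\quad\text{for almost all }\xi\in C_\alpha.
\end{equation}
Given a uniformization $\psi:S\to\oo$ of $c^*$, define $\varphi:S\to\oo$ by
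\[
\varphi(s)=\begin{cases}
\psi(s)-1&\text{if }\psi(s)>0,\\
v(\htt(s))&\text{if }\psi(s)=0.
\end{cases}
\]
Let $\alpha\in\Lim$ and $s\in S_\alpha$. If $\alpha\in E$, then for almost all $\xi\in C_\alpha$ we have $\psi(s\uhr\xi)=c(\alpha)+1$, and so $\varphi(s\uhr\xi)=c(\alpha)$. If $\alpha\notin E$, then for almost all $\xi\in C_\alpha$ we have $\psi(s\uhr\xi)=0$, and so $\varphi(s\uhr\xi)=v(\xi)=c(\alpha)$ by \eqref{eq:v}. Hence $\varphi$ uniformizes $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:zfc} to the thin family $\K$ of Lemma~\ref{lm:thin} to obtain $T$. For every monochromatic $c$, the colouring $c^*$ has a $T$-uniformization, and therefore so does $c$.
\end{proof}

\section{Uniformization on Suslin subtrees}\label{sec:suslin}

Lemma~\ref{lm:thin} leaves the domain of a uniformization unchanged, so it also applies to the companion of Theorem~\ref{thm:main}.

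\begin{thm}[{\cite[Theorem 6.2]{soukup}}]\label{thm:suslin}
Assume $\diamondsuit^+$. For every ladder system $\C$ there is an Aronszajn tree $T\subseteq2^{<\omg}$ such that each monochromatic colouring of $\C$ has a $T$-uniformization whose domain is Suslin.
\end{thm}

We treat one colouring at a time, and then take the union of the resulting trees over $\K$. Recall that $\diamondsuit^+$ implies $\diamondsuit$ \cite[Chapter II, \S7]{kunen}. Coding by a bijection between $\omg$ and $2^{<\omg}$, we obtain from $\diamondsuit$ a sequence $(Z_\alpha)_{\alpha<\omg}$ such that, whenever $Z\subseteq2^{<\omg}$ has countable intersection with each level, $Z\cap2^{<\alpha}=Z_\alpha$ for stationarily many $\alpha$.

\begin{lemma}\label{lm:suslin}
Assume $\diamondsuit$ and fix $\C$. To each monochromatic colouring $k$ one can assign a Suslin subtree $R^k\subseteq2^{<\omg}$ so that
\begin{enumerate}[(1)]
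\item $k$ has a uniformization with domain $R^k$,
\item $R^k_\alpha$ depends only on $k\uhr(\alpha+1)$, and
\item if $\alpha\in\Lim$ and $R^k_\alpha\cap R^l_\alpha\ne\emptyset$, then $k\uhr\alpha=l\uhr\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k(0)=0$. We build $R=R^k$ and $\varphi:R\to\oo$ by recursion on the \emph{blocks} $[\lambda,\lambda+\oo)$, where $\lambda\in\Lim\cup\{0\}$. Each node of $R_\lambda$ carries a label in $\oo\times\oo$. We start with $R_0=\{\emptyset\}$, labelled $(0,0)$, and maintain the following.
\begin{itemize}
\item[$(*)$] For $\lambda\in\Lim$, each $s\in R_{<\lambda}$ has extensions in $R_\lambda$ with every label.
\end{itemize}

Given $R_\lambda$, fill its block as follows. Above a node $t\in R_\lambda$ with label $(m,N)$, put all $t\smf w$ where $w\in2^{<\oo}$ is comparable with the word consisting of $k(\lambda)$ zeros followed by a one. Set
\[
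\varphi(t\smf w)=\begin{cases}
m&\text{if }|w|<N,\\
k(\lambda+\oo)&\text{otherwise.}
\end{cases}
\]
This rule ensures (3), and gives each node incomparable extensions within its block.

Now let $\alpha\in\Lim$ and suppose $R_{<\alpha}$ is built. Call a cofinal branch of $R_{<\alpha}$ \emph{good} if its node at height $\xi$ has colour $k(\alpha)$ for almost all $\xi\in C_\alpha$. We claim that each $s\in R_{<\alpha}$ lies on a good branch. If $\alpha=\lambda+\oo$, any cofinal branch through $s$ will do. Otherwise each block meets $C_\alpha$ in a finite set. List the limit ordinals above $\htt(s)$ whose blocks meet $C_\alpha$ as $\lambda_0<\lambda_1<\cdots$, and choose $N_j$ with $C_\alpha\cap[\lambda_j+N_j,\lambda_j+\oo)=\emptyset$. By $(*)$ there are $s<t_0<t_1<\cdots$ such that $t_j\in R_{\lambda_j}$ has label $(k(\alpha),N_j)$. These nodes determine a good branch.

Every node has infinitely many pairwise incomparable extensions in $R_{<\alpha}$, so it lies on infinitely many good branches. If $Z_\alpha$ is a maximal antichain of $R_{<\alpha}$, then infinitely many of these meet $Z_\alpha$, since we may first extend the node above a member of $Z_\alpha$. Hence we can choose pairwise distinct good branches $b_{s,m,N}$ through $s$, for $s\in R_{<\alpha}$ and $m,N<\oo$, all meeting $Z_\alpha$ if it is a maximal antichain. Make the least such choice in a well-ordering fixed independently of $k$. Let $R_\alpha$ consist of the nodes $\bigcup b_{s,m,N}$, labelled $(m,N)$ respectively. This preserves $(*)$.

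Goodness gives (1). By induction, the levels and labels up to $\alpha$, and the colours below $\alpha$, depend only on $k\uhr(\alpha+1)$, which gives (2). Finally, let $Z$ be a maximal antichain of $R$. For club many $\alpha$, the set $Z\cap R_{<\alpha}$ is a maximal antichain of $R_{<\alpha}$, and for some such $\alpha\in\Lim$ it equals $Z_\alpha$. Then each node of $R_\alpha$ extends a member of $Z_\alpha$, so $Z=Z_\alpha$ is countable. Since every node has incomparable extensions, $R$ has no uncountable chain either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suslin}]
Take $\K$ from Lemma~\ref{lm:thin} and let $T=\bigcup_{k\in\K}R^k$. The levels of $T$ are countable by thinness and Lemma~\ref{lm:suslin}(2). Each monochromatic $c$ has a uniformization on the Suslin subtree $R^{c^*}$, by Lemmas~\ref{lm:suslin}(1) and~\ref{lm:thin}(2).

Suppose that all proper initial segments of some $x\in2^{\omg}$ lie in $T$. For $\alpha\in\Lim$, pick $k_\alpha\in\K$ with $x\uhr\alpha\in R^{k_\alpha}$. By Lemma~\ref{lm:suslin}(3), the functions $k_\alpha\uhr\alpha$ extend one another, so their union is a monochromatic colouring $k$. For every $\xi<\omg$, Lemma~\ref{lm:suslin}(2) gives $x\uhr\xi\in R^{k_{\xi+\oo}}_\xi=R^k_\xi$. This is impossible as $R^k$ is Suslin, whether or not $k\in\K$. So $T$ is Aronszajn.
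\end{proof}

\section{Closing remarks and an open problem}

The tree $T$ in Theorem~\ref{thm:suslin} cannot itself be Suslin. This is another result of Soukup, and it too has a short proof. We use the weak diamond of Devlin and Shelah \cite{ds}: if $2^{\aleph_0}<2^{\aleph_1}$, then for each $F:2^{<\omg}\to2$ there is $g:\omg\to2$ such that every $x\in2^{\omg}$ satisfies $F(x\uhr\alpha)\ne g(\alpha)$ for stationarily many $\alpha$.

\begin{prop}[{\cite[Theorem 2.3]{soukup}}]
Assume $2^{\aleph_0}<2^{\aleph_1}$. If $T$ is an $\aleph_1$-tree all of whose antichains are countable, then $\cU{2}{T}$ fails for every $\C$.
\end{prop}

\begin{proof}
Let the underlying set of $T$ be $\omg$, so that $T_{<\alpha}=\alpha$ for all $\alpha$ in a club $E\subseteq\Lim$. Code partial maps $\psi:T\to2$ by elements of $2^{\omg}$, using two consecutive bits per node. For $\alpha\in E$, the first $\alpha$ bits then code $\psi\uhr T_{<\alpha}$. Let $F$ send these bits to $1$ if some $t\in T_\alpha$ has $\psi(t\uhr\xi)=1$ for almost all $\xi\in C_\alpha$. Let $F$ be $0$ in all other cases, and take $g$ from the weak diamond.

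Suppose $\varphi$ uniformizes $g\uhr\Lim$ on a subtree $S$. We may assume that $\varphi$ is $2$-valued. The minimal nodes of $T\setminus S$ form an antichain, so they all lie below some level $\gamma$. Fix $s\in S_\gamma$. Every extension of $s$ in $T$ belongs to $S$. Let $x$ code the restriction $\psi$ of $\varphi$ to these extensions, and let $\alpha\in E$ exceed $\gamma$. The nodes $t\in T_\alpha$ with a predecessor in $\dom\psi$ are those above $s$. There is at least one, and each has $\psi(t\uhr\xi)=g(\alpha)$ for almost all $\xi\in C_\alpha$. Thus $F(x\uhr\alpha)=g(\alpha)$ on a club, a contradiction.
\end{proof}

\subsection*{The hypotheses of the main theorem}
Both hypotheses of Theorem~\ref{thm:main} enter only through the count in Lemma~\ref{lm:thin}(1). There, $\diamondsuit^+$ leaves countably many possibilities for $c^*$ below $\delta$, and monochromaticity leaves countably many at $\delta$. By \cite[Theorems 3.2 and 3.6]{soukup}, one can neither allow all colourings nor weaken $\diamondsuit^+$ to $\diamondsuit$. The intermediate principle $\diamondsuit^*$ guesses $X\cap\delta$ on a club but need not guess the club itself, so our count does not apply to it.

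\begin{prob}
Does the conclusion of Theorem~\ref{thm:main} follow from $\diamondsuit^*$?
\end{prob}

\end{document}
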